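# Hopf invariants and the finiteness theorem for transversely homogeneous foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez López and Nozawa showed that foliations modelled on the odd-dimensional boundary sphere of a rank one symmetric space have only finitely many secondary characteristic homomorphisms on a given manifold. We prove this in under a page, by observing that the exotic classes are Hopf invariants. We then extend the argument to prove their general finiteness criterion under a weaker hypothesis. The original proof of that criterion contains a false step, for which we give a counterexample.

## 1. Results

Throughout, $G$ is a connected linear semisimple Lie group, $P$ is a closed subgroup with finitely many components, and $q=\dim G/P\ge1$. The manifold $M$ is connected and has finitely generated fundamental group. Cohomology has real coefficients.

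A $(G,G/P)$-foliation $\mathcal F$ of $M$ is given by a holonomy homomorphism $\pi_1M\to G$ and an equivariant submersion $\widetilde M\to G/P$. It has a characteristic homomorphism $\Delta_{\mathcal F}:H^*(WO_q)\to H^*(M)$. Let $\Sigma$ be the number of distinct homomorphisms that occur.

**Known results.** Brooks and Goldman [BG] for $q=1$, and Heitsch [He] for $q>1$, proved $\Sigma<\infty$ for $(\mathrm{SL}_{q+1}(\mathbb R),S^q)$. The main theorem of Álvarez López and Nozawa [AN, Theorem 1.2] states that $\Sigma<\infty$ whenever

$$H^*(G_{\mathbb C}/P)\to H^*(G/P)\ \text{ vanishes in positive degrees.}\tag{H}$$

They verify (H) case by case when $G$ is simple of real rank one and $G/P$ is its boundary sphere, of odd dimension [AN, Corollary 1.3]. For these groups they also give a second proof [AN, §8.1], using Bott–Thurston formulas and the Gysin sequence. Both proofs use the rigidity theorem of Benson and Ellis [BE]. I know of no later proof.

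Our assumption on $P$ covers the setting of their proof. They need $P$ to retract onto a compact subgroup [AN, §3.2.3], which forces finitely many components, and in §4.1 they take $P$ parabolic.

**Theorem.** *Suppose that $H^*(BG)\to H^*(BP)$ is onto. Then $\Delta_{\mathcal F}$ depends only on the connected component of $\operatorname{Hom}(\pi_1M,G)$ containing the holonomy. In particular,*
$$\Sigma\le\#\pi_0\operatorname{Hom}(\pi_1M,G)<\infty .$$

If the action is not effective and holonomy is specified only modulo its kernel, divide $G$ and $P$ by that kernel. This preserves the hypothesis.

Write $I(\cdot)$ for invariant polynomials, graded by polynomial degree, and $I^+$ for the part of positive degree. We use Cartan's theorem [C]: if $H$ is a closed subgroup of a compact connected Lie group $K$, the kernel of $I(H)\to H^*(K/H)$ is generated by $I^+(K)$. The case of disconnected $H$ follows from the connected case by averaging.

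**Corollary.** *The conclusion of the Theorem holds under* (H). *It also holds whenever $G/P$ has no cohomology in positive even degrees, for example for odd spheres and for every $\mathbb{RP}^q$.*

*Proof.* Let $H\subset K$ be maximal compact subgroups of $P\subset G$. The map $I(H)=H^*(BP)\to H^*(G/P)$ lands in even degrees and factors through $H^*(G_{\mathbb C}/P)$. In either case it therefore kills $I^+(H)$. So $I^+(H)=I^+(K)I(H)$, and $I(K)\to I(H)$ is onto by induction on degree. ∎

This includes all the finiteness results quoted above, since a foliation modelled on $S^q$ is also modelled on $\mathbb{RP}^q$.

**What is new.**

- The rank one proof (§3) uses no complexification, spectral sequence, Bott–Thurston formula, rigidity theorem or calculation in the individual groups.
- The general criterion is proved in §§4–6, under a weaker hypothesis and without assuming $P$ parabolic. This part is longer than the spectral sequence argument in [AN], but that argument is invalid (see the end of §3). I know of no other complete proof.

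## 2. Set-up

The algebra $WO_q$ has generators $c_1,\dots,c_q$ and $h_i$ for odd $i\le q$, with $dh_i=c_i$. Monomials $c_J$ of polynomial degree $|J|>q$ are set to zero. By Vey's basis (see [KT]), its cohomology is spanned by Pontryagin monomials and the *exotic* cocycles
$$h_Ic_J,\qquad I\ne\emptyset,\quad \min I+|J|>q .$$
The exotic cocycles have degree at least $2q+1$.

For an invariant polynomial $a$ and connections $b,b'$, let $a(b)$ be the Chern–Weil form. Let $Ta(b,b')$ be the usual transgression, so that $dTa(b,b')=a(b)-a(b')$.

Let $N\supset P$ be the normalizer of $\mathfrak p$, and let $L\subset K$ be maximal compact subgroups of $N\subset G$. A foliation gives a flat $G$-bundle reduced to $P$, hence to $N$, and hence to an $L$-bundle $E$. The flat connection restricts to a $\mathfrak g$-valued form $\omega$ on $E$.

Fix $L$-equivariant projections of $\mathfrak g$ onto $\mathfrak n$ and $\mathfrak l$. They give connections $\omega_{\mathfrak n}$ and $\omega_{\mathfrak l}$. On the normal bundle $E\times_L\mathfrak g/\mathfrak p$, the second is metric. The first is a Bott connection, because it agrees with $\omega$ along the leaves. So $\Delta_{\mathcal F}$ is induced by
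$$c_i\mapsto c_i(\omega_{\mathfrak n}),\qquad h_i\mapsto Tc_i(\omega_{\mathfrak n},\omega_{\mathfrak l}).\tag{1}$$

The set $\operatorname{Hom}(\pi_1M,G)$ is semialgebraic. It therefore has finitely many components, each connected by smooth paths. Fix foliations $\mathcal F_0,\mathcal F_1$ with holonomies in the same component. We must prove $\Delta_{\mathcal F_0}=\Delta_{\mathcal F_1}$.

A path of holonomies gives a $G$-bundle over $M\times[0,1]$ with a connection $\hat\omega$ that is flat on every slice. Its curvature is divisible by $dt$, so
$$f(\hat\omega)=0\quad\text{for every homogeneous } f\in I(\mathfrak g)\text{ of degree}\ge2.\tag{2}$$
Since $G/K$ is contractible, the $K$-reductions at the two ends extend over $M\times[0,1]$.

Under the hypothesis of the Theorem, the Pontryagin classes of the normal bundle are characteristic classes of the $G$-bundle. They therefore agree at the two ends, and only the exotic classes remain.

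## 3. The rank one theorem

Let $G$ be simple of real rank one, with boundary sphere $G/P$ of odd dimension $q$. Write $\mathfrak g=\mathfrak k\oplus\mathfrak s$, so $\dim\mathfrak s=q+1$. Here $N=P$, and $G/L$ is the unit tangent bundle of $G/K$, of dimension $2q+1$. The normal bundle plus a trivial line is associated with the $K$-module $\mathfrak s$, which settles the Pontryagin classes directly.

Let $e\in I(K)$ be the Pfaffian of $\mathfrak s$. The corresponding Euler form of $G/K$ is a volume form, since the compact dual, an even sphere or a projective space, has nonzero Euler characteristic. Chern's transgression [Ch] is an invariant $q$-form $\psi$ on $G/L$ which restricts to a volume form on each fibre, and whose differential is the Euler form. Hence $\psi\wedge d\psi$ spans the invariant forms of degree $\ge2q+1$.

Invariant forms on $G/L$ are the $L$-basic elements of $\Lambda\mathfrak g^*$. Substituting $\omega$ maps them to $\Omega^*(M)$, and (1) factors through this map. So every exotic class is a fixed multiple of
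$$[\psi(\omega)\wedge d\psi(\omega)].\tag{3}$$
This is Whitehead's formula for a Hopf invariant [W], and his proof of homotopy invariance applies as follows.

On the $K$-bundle over $M\times[0,1]$, write $\hat\omega=b+\vartheta$ according to $\mathfrak k\oplus\mathfrak s$. The closed form $e(b)$ restricts to $d\psi(\omega)$ at each end, so $e(b)=d\alpha$ for some $\alpha$. At each end $\alpha-\psi(\omega)$ is closed, so $\alpha\wedge d\alpha$ represents (3) there.

The curvature of $b$ is $-\frac12[\vartheta,\vartheta]$ modulo $dt$. Thus each term of
$$d(\alpha\wedge d\alpha)=e(b)^2$$
contains at least $2q$ factors taken from the $q+1$ components of $\vartheta$. For $q\ge3$ every term vanishes. Then $\alpha\wedge d\alpha$ is closed, and (3) is the same at both ends.

For $q=1$, the polynomial $e^2$ is the restriction of a multiple $f$ of the Killing form. By (2), the form $\alpha\wedge d\alpha-Tf(b,\hat\omega)$ is closed. The correction term is a multiple of $\langle\vartheta,d\vartheta+[b,\vartheta]\rangle$, which vanishes on every slice. The same conclusion follows. ∎

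The relevance of the Euler class goes back to [BG], and the dimension count also appears in [AN, §7.3].

**The gap in the earlier general argument.** The proof of [AN, Proposition 4.2] compares the flat $G/L$-bundle over $M$ with its fibrewise complexification. Under (H), restriction is zero on the terms $E_2^{*,>0}$ of the Serre spectral sequences. The proof infers that every restricted class is pulled back from $M$. This does not follow, because restriction can raise the filtration.

For a counterexample take $G=\mathrm{SU}(2,1)$, which satisfies (H), and let $\kappa$ be the Kähler form of $G/K$. The invariant form $\psi\wedge\kappa$ is closed, since $\dim G/K=4$. Like every invariant form, it extends to the complexified bundle. Its integral over the fibre sphere is a nonzero multiple of $[\kappa]\in H^2(M)$.

For the standard foliation of $M=\Gamma\backslash G/L$, with $\Gamma$ a torsion-free cocompact lattice, $[\kappa]\ne0$ by the Gysin sequence. So $[\psi\wedge\kappa]$ is not pulled back from $M$. A proof must therefore use something specific to the classes coming from $WO_q$.

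## 4. Exotic classes as Jacobians

Return to general $P$. Let $R\supset L$ be a Levi factor of the real algebraic group $N$, with Cartan involution $\theta$ fixing $L$. Choose homogeneous basic invariants as follows:

- $f_1,\dots,f_r$ for $\mathfrak g$, of degrees $d_k\ge2$;
- $g_1,\dots,g_m$ for $\mathfrak r$, of degrees $e_a$, each belonging to the centre or to one simple ideal. We take $g_a$ to be $\theta$-even for $a\le\ell$ and $\theta$-odd for $a>\ell$.

Regard $I(\mathfrak r)$ as polynomials on $\mathfrak n$ through $\mathfrak n\to\mathfrak r$. It contains the $f_k|_{\mathfrak n}$ and the $c_i$, since the unipotent radical does not affect characteristic polynomials.

For a suitable inner product on $\mathfrak g/\mathfrak p$, the involution $\theta$ is minus the transpose. So for odd $i$ the polynomial $c_i$ is $\theta$-odd, and
$$c_i=\sum_{a>\ell}c_{ia}g_a\tag{4}$$
with homogeneous $c_{ia}$. Only generators belonging to the centre, or to ideals acting nontrivially on $\mathfrak g/\mathfrak p$, are needed here.

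Let
$$B=I(\mathfrak r)\otimes\Lambda(x_1,\dots,x_r),\qquad dx_k=f_k .$$
Grade $B$ by *weight*: polynomials have their degree, and $x_k$ has weight $d_k$. The use of hard Lefschetz in the next lemma is Pittie's idea [P].

**Lemma 1.**

(a) *$H(B)$ vanishes in weights $>q$. It also vanishes in weight $q$ unless $\mathfrak p$ is parabolic.*

(b) *There is a $\theta$-odd linear $\lambda\in I(\mathfrak r)$, possibly zero, such that for each $g_a$ occurring in* (4), *all elements of $I(\mathfrak r)$ of degree $>q-e_a$ lie in the ideal $(f_1,\dots,f_r,\lambda)$.*

*Proof.* By Borel–Tits [BT], $N$ lies in a parabolic subgroup $P'$, possibly $G$, whose unipotent radical contains that of $N$. If $\mathfrak p$ is parabolic, take $P'=N$. Choose a Levi subalgebra $\mathfrak r'\supset\mathfrak r$ of $\mathfrak p'$. Put $q'=\dim G/P'$ and $\delta=\dim\mathfrak r'/\mathfrak r$. Then
$$q\ge\operatorname{codim}\mathfrak n\ge q'+\delta .$$

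(a) We have $H(B)=\operatorname{Tor}^{I(\mathfrak g)}(I(\mathfrak r),\mathbb R)$, and $I(\mathfrak r)$ is a finite Cohen–Macaulay $I(\mathfrak g)$-module. By duality for canonical modules [BH, §§3.3, 3.6], the dual of its minimal resolution resolves a copy of $I(\mathfrak r)$ starting in degree $-w$, where
$$w=\sum d_k-\sum e_a=q'+\tfrac12(\delta+\operatorname{rk}\mathfrak r'-\operatorname{rk}\mathfrak r).$$
Hence all weights in $H(B)$ are at most $w$.

The rank difference is at most the dimension of the zero weight space of $\mathfrak r'/\mathfrak r$. So $w\le q'+\delta\le q$. If $w=q$, then $\mathfrak r$ is an ideal of $\mathfrak r'$, the two unipotent radicals coincide, and $\mathfrak p=\mathfrak n$. Thus $\mathfrak p'$ normalizes $\mathfrak p$, and $\mathfrak p=\mathfrak p'$.

(b) Let $\lambda$ be the trace on $\mathfrak g/\mathfrak p'$. After complexification, $A=I(\mathfrak r')/(f)$ is the cohomology ring of $G_{\mathbb C}/P'_{\mathbb C}$, and $\lambda$ is a multiple of its ample first Chern class. By hard Lefschetz, $A/(\lambda)$ vanishes above degree $q'/2$. By Cartan's theorem, applied to compact forms, $I(\mathfrak r)$ is generated over $I(\mathfrak r')$ in degrees $\le\delta/2$. So $I(\mathfrak r)/(f,\lambda)$ vanishes above degree $q/2$. This proves (b) when $2e_a\le q+1$.

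Otherwise $g_a$ belongs to a simple ideal $\mathfrak r_1$ acting nontrivially on $\mathfrak g/\mathfrak p$, which has dimension $<2e_a$. The simple algebras with $\theta$-odd generators are these:

| Algebra | Bound on $e_a$ | Dimension of a nontrivial real module |
|---|---|---|
| complex, with Coxeter number $h$ | $h$ | $\ge2h$ |
| $\mathfrak{sl}_n(\mathbb H)$, $n\ge2$ | $2n-1$ | $\ge4n-2$ |
| $\mathfrak{so}(j,2n-j)$, $j$ odd, $n\ge4$ | $n$ | $\ge2n$ |
| $\mathfrak e_{6(6)}$, $\mathfrak e_{6(-26)}$ | $9$ | $\ge27$ |
| $\mathfrak{sl}_n(\mathbb R)$, $n\ge3$ | largest odd integer $\le n$ | $\ge n$ |

So $\mathfrak r_1=\mathfrak{sl}_n(\mathbb R)$ with $n\ge e_a$. By dimension, $\mathfrak g/\mathfrak p$ has exactly one nontrivial composition factor, which is $\mathbb R^n$ or its dual. The self-dual subquotient $\mathfrak r'/\mathfrak r$ is therefore a trivial $\mathfrak r_1$-module. Thus $\mathfrak r_1$ is an ideal of $\mathfrak r'$, though not of $\mathfrak g$.

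In the Dynkin diagram of $\mathfrak g_{\mathbb C}$, each node adjacent to this $A_{n-1}$ contributes a nontrivial factor to $\mathfrak g/\mathfrak p'$. So there is exactly one such node. It is joined to an end by a simple edge and has no other neighbour, since otherwise a second or a different factor would occur.

Hence $G_{\mathbb C}/P'_{\mathbb C}$ has a factor $\mathbb{CP}^n$. The relation $\lambda=0$ eliminates its hyperplane class, so $A/(\lambda)$ vanishes above degree $q'-n$. Then $I(\mathfrak r)/(f,\lambda)$ vanishes above degree $q'-n+\delta/2\le q-e_a$. ∎

Put $S=\mathbb R[g_1,\dots,g_\ell]$. Let $F_k\in S$ be $f_k$ with the odd generators set to zero. Write
$$\partial_aF=(\partial F_k/\partial g_a)_k,\qquad \iota(v)=\sum_kv_k\,\partial/\partial x_k .$$
A foliation defines a map of differential algebras
$$\phi_{\mathcal F}:I(L)\otimes\Lambda(x)\to\Omega^*(M),\qquad a\mapsto a(\omega_{\mathfrak l}),\quad x_k\mapsto Tf_k(\omega_{\mathfrak l},\omega).$$
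If $\mathfrak p$ is parabolic, then $R$ lies in a connected complex Levi subgroup and so fixes $I(\mathfrak r)$. Restriction then maps $S$ to $I(L)$.

**Proposition 2.** *Let $\sigma$ be exotic. If $\mathfrak p$ is not a maximal parabolic subalgebra, then $\Delta_{\mathcal F}(\sigma)=0$. If it is, there is a cocycle $z\in S\otimes\Lambda(x)$, independent of $\mathcal F$, such that $\Delta_{\mathcal F}(\sigma)=[\phi_{\mathcal F}(z)]$ and*
$$\iota(v)z\ \text{ is exact whenever }\ v\in S^r\ \text{ and }\ v\wedge\partial_1F\wedge\dots\wedge\partial_\ell F=0.\tag{5}$$

*Proof.* If $\mathfrak p$ is not parabolic, pass to the finite cover $E/L_0$ of $M$, where $L_0$ is the identity component. This is injective on cohomology and makes the structure group connected.

Let $W=B\otimes\Lambda(\eta_a:a>\ell)$ with $d\eta_a=g_a$, filtered by the weight of the factor $B$. Let $\rho:W\to S\otimes\Lambda(x)$ kill the $\eta_a$ and the odd $g_a$. Setting $h_i=\sum c_{ia}\eta_a$ maps $WO_q$ to $W/W_{>q}$. By Lemma 1(a), $H(W/W_{>q})=H(W)$, so $\sigma$ defines a class $[\sigma]\in H(W)$.

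*Step 1: $\Delta_{\mathcal F}(\sigma)=\phi_{\mathcal F}\rho[\sigma]$.* By Lemma 1(a), we can correct $\sigma$ by terms in $B_{>q}\otimes\Lambda(h)$ to a cocycle of $B\otimes\Lambda(h)$. Any $N$-connection $b$ maps this algebra to forms by
$$a\mapsto a(b),\qquad x_k\mapsto Tf_k(b,\omega),\qquad h_i\mapsto Tc_i(b,\omega_{\mathfrak l}).$$
Linear interpolation shows that the induced map on cohomology is independent of $b$. For $b=\omega_{\mathfrak l}$ we obtain $\phi_{\mathcal F}\rho[\sigma]$.

The components of $\omega-\omega_{\mathfrak n}$ generate a differential ideal $\mathcal I$ with $\mathcal I^{q+1}=0$. It contains the curvature of every connection on the segment from $\omega$ to $\omega_{\mathfrak n}$. So for $b=\omega_{\mathfrak n}$, weight $j$ maps into $\mathcal I^j$. The correction terms vanish, and we obtain (1).

*Step 2: reduction to weight $q$.* Write $\sigma=c_Jh_ih_{I'}$ with $i$ the least index. Let $\eta_\lambda$ be the linear combination of the $\eta_a$ with $d\eta_\lambda=\lambda$. By Lemma 1(b),
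$$c_Jc_{ia}=d\tau_a,\qquad \tau_a=\beta_a\eta_\lambda+\gamma_a,$$
where $\beta_a\in I(\mathfrak r)$ has degree $\ge q-e_a$ and $\gamma_a\in B_{>q-e_a}$. Since $e_a\le i<\min I'$,
$$\sigma-\sum_ad(\tau_a\eta_ah_{I'})=\sum_a\tau_a\,d(\eta_ah_{I'})\equiv\Big(\sum_a\beta_ag_a\Big)\eta_\lambda h_{I'}\pmod{W_{>q}}.\tag{6}$$
The right side lies in $W_{\ge q}$. If $\mathfrak p$ is not parabolic, Lemma 1(a) gives $[\sigma]=0$.

Now let $\mathfrak p$ be parabolic, so $m=r$ and the $f_k$ form a regular sequence in $I(\mathfrak r)$. Setting $x=0$ gives a quasi-isomorphism $W\to A\otimes\Lambda(\eta)$. The algebra $A$ satisfies Poincaré duality. Its top part $A_q$ is spanned by $\mathrm{Jac}=\det(\partial f_k/\partial g_a)$, which up to a scalar is the Euler class of the complex flag manifold.

By (6), $[\sigma]=[\mathrm{Jac}\cdot\zeta]$, where $\zeta\in\Lambda(\eta)$ involves only $\eta_\lambda$ and generators with $e_a\ge3$.

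If $\mathfrak p$ is not maximal, there is a $\theta$-odd linear invariant $\mu=d\eta_\mu$ independent of $\lambda$. Duality gives $\beta\in A_{q-1}$ with $\beta\lambda=0$ and $\beta\mu=\mathrm{Jac}$. Then $\mathrm{Jac}\cdot\zeta=d(\beta\eta_\mu\zeta)$, so again $[\sigma]=0$.

*Step 3: an explicit cocycle.* We use the Jacobian construction of Koszul cycles familiar from commutative algebra (cf. [Hz]). Put
$$\iota_a=\sum_k\frac{e_a}{d_k}\frac{\partial f_k}{\partial g_a}\frac{\partial}{\partial x_k}+\frac{\partial}{\partial\eta_a},$$
omitting the last term for $a\le\ell$. Euler's identity says that $d=\sum g_a\iota_a$ on $W$. The $\iota_a$ anticommute, so
$$Z=\iota_1\cdots\iota_r(x_1\cdots x_r\,\zeta)$$
is a cocycle. At $x=0$ it is a nonzero constant times $\mathrm{Jac}\cdot\zeta$. Rescale it to represent $[\sigma]$, and put $z=\rho Z$.

Elements of positive degree kill $A_q$, so $S^+[z]=0$. Also, with $D=\operatorname{diag}(d_k)$, the cocycle $z$ lies in the image of $\iota(D^{-1}\partial_1F)\cdots\iota(D^{-1}\partial_\ell F)$. Hence $\iota(D^{-1}v)z=0$ for $v$ as in (5).

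We may assume that $v$ is homogeneous, with $\deg v_k=d_k-j$ for some $j$. Then
$$\iota(v)z=\iota(v-jD^{-1}v)z=\sum_k\frac{\partial}{\partial x_k}\Big(\big(1-\tfrac j{d_k}\big)v_k\,z\Big).$$
Every coefficient $(1-j/d_k)v_k$ lies in $S^+$, and $\partial/\partial x_k$ anticommutes with $d$. So the sum is exact. ∎

## 5. Two facts about maximal parabolic subgroups

From now on $\mathfrak p$ is maximal parabolic. Take $\theta$ to be the Cartan involution of $G$ fixing $K$, and $R=N\cap\theta N$. The $\theta$-odd part of the centre of $\mathfrak r$ is a line $\mathfrak a$, whose centralizer is $\mathfrak r$.

Let $\mathfrak t$ be a Cartan subalgebra of $\mathfrak l$. Its centralizer $\mathfrak h$ in $\mathfrak r$ is a Cartan subalgebra of $\mathfrak r$ and of $\mathfrak g$, and $\theta$ permutes a set of simple roots of $\mathfrak r$ [Kn, Chapter VI].

At a generic point of $\mathfrak t$, the $dg_a$ form a basis of $\mathfrak h^*$ consisting of $\theta$-eigenvectors. So $\ell=\dim\mathfrak t$. As $\mathbb R[\mathfrak t]$ is finite over $S$, it is free over $S$. Its direct summand $I(L)$ is therefore also free over $S$.

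**Lemma 3.** *The centralizer of $\mathfrak t$ in $\mathfrak k$ is abelian.*

*Proof.* The complexified centralizer is spanned by $\mathfrak t$ and the vectors $X_\alpha+\theta X_\alpha$, where $\alpha$ runs over the *real* roots, those with $\theta\alpha=-\alpha$. It suffices to show that nonproportional real roots are orthogonal, for then no sum of two is a root. If this fails, there are real roots with $\langle\alpha,\beta^\vee\rangle=-1$.

Let $Q$ and $Q_{\mathfrak r}$ be the root lattices of $\mathfrak g$ and $\mathfrak r$. The odd part of $Q/Q_{\mathfrak r}$ is infinite cyclic, since $\dim\mathfrak a=1$. So one of $\alpha,\beta,\alpha+\beta$ has image divisible by two in it. Every odd element of $Q_{\mathfrak r}$ lies in $(1-\theta)Q_{\mathfrak r}$, because $\theta$ permutes a basis. Hence that root lies in $(1-\theta)Q$.

Elements of $(1-\theta)Q$ pair evenly with $\beta^\vee$, so the root in question is $\beta$. Write $\beta=\mu-\theta\mu$. Then $\langle\beta,\alpha^\vee\rangle=2\langle\mu,\alpha^\vee\rangle$, which forces $|\beta|^2=2|\alpha|^2$ and $\langle\mu,\alpha^\vee\rangle=-1$.

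In type $B_n$, the coroot of a short root is even on the root lattice. So the component containing $\alpha,\beta$ is not $B_n$. The same argument for coroots excludes $C_n$. This leaves $F_4$.

There $\mathfrak r$ has at most three simple roots. The odd subspace has dimension at most one plus the number of pairs of them swapped by $\theta$. So it is the plane of $\alpha$ and $\beta$, and some pair $\gamma,\theta\gamma$ is swapped. Simple roots of $F_4$ of equal length are adjacent, so $|\gamma-\theta\gamma|^2/|\alpha|^2$ is $3$ or $6$.

But $\gamma-\theta\gamma$ is a rational combination of the orthogonal short roots $\alpha$ and $\alpha+\beta$. Neither $3$ nor $6$ is a sum of two rational squares, a contradiction. ∎

**Lemma 4.** *If $I(K)\to I(L)$ is onto, its kernel is generated by a regular sequence.*

*Proof.* It suffices to show that $I(L)$ is a polynomial ring or a hypersurface ring [BH, §2.3]. This is clear if $L$ is connected.

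In general $L$ has at most two components. Indeed, in the algebraically simply connected cover of $G$, the derived group of the Levi factor has connected real points, and the quotient torus has split rank one.

Choose $\epsilon\in L\setminus L_0$ preserving $\mathfrak t$ and a Weyl chamber. It acts on $\mathfrak t$ with square one, and fixes an $\mathfrak l$-regular point $\xi$. Let $V\subset\mathfrak t$ be its $(-1)$-eigenspace, of dimension $p$.

Choose basic invariants of $\mathfrak l$ that are eigenvectors of $\epsilon$. Their differentials at $\xi$ form a basis of $\mathfrak t^*$. So exactly $p$ of them change sign, say $w_1,\dots,w_p$. The ring $I(L)$ is generated by the others together with the products $w_iw_j$. It is therefore enough to prove $p\le2$.

Each $w_iw_j$ extends to a $K$-invariant polynomial. Taking quadratic Taylor terms at $\xi$, we see that every quadratic form on $V$ extends to an invariant quadratic form on the centralizer $\mathfrak k_\xi$.

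The group $K_\xi$ is connected and contains $\epsilon$. So $V\subset[\mathfrak k_\xi,\mathfrak k_\xi]$, and $\epsilon$ preserves each simple ideal $\mathfrak g_j$ of $\mathfrak g_\xi$. Since $\mathfrak t$ is the centralizer in $\mathfrak k_\xi$ of $\mathfrak a\subset\mathfrak g_\xi$, it splits along the centre and these ideals. Hence $V=\bigoplus_j(V\cap\mathfrak g_j)$.

These summands are orthogonal for every invariant form, so at most one is nonzero. A maximal compact subalgebra of a simple real Lie algebra has at most four simple ideals, the maximum occurring for $\mathfrak{so}(4,4)$. Each carries one invariant quadratic form up to scale. Thus $p(p+1)/2\le4$, and $p\le2$. ∎

## 6. Proof of the Theorem

By §2 and Proposition 2, it remains to prove $[\phi_{\mathcal F_0}(z)]=[\phi_{\mathcal F_1}(z)]$ when $\mathfrak p$ is maximal parabolic.

Here $P$ has finite index in $N$, so $H^*(BN)\to H^*(BP)$ is injective. The hypothesis therefore implies that $I(K)\to I(L)$ is onto. By Lemma 4, its kernel is generated by a regular sequence $y_1,\dots,y_n$. Lift $g_1,\dots,g_\ell$ to $\tilde g_a\in I(K)$, and write
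$$f_k|_{\mathfrak k}=F_k(\tilde g)+\sum_iv_{ik}\,y_i,\qquad v_{ik}\in I(K).\tag{7}$$
Let $v_i\in I(L)^r$ be the restriction of $(v_{ik})_k$.

**Claim.** *Each $\iota(v_i)z$ is exact in $I(L)\otimes\Lambda(x)$.*

Take a generic $\xi\in\mathfrak t$. By Lemma 3 it is regular in $\mathfrak k$, so the basic invariants of $K$ have independent differentials at $\xi$. The $y_j$ generate a prime ideal of height $n$. By generic smoothness, the $dy_j$ are also independent at $\xi$. They vanish on $\mathfrak t$, so there is $\nu\in\mathfrak k$ orthogonal to $\mathfrak t$ with $dy_j(\nu)=\delta_{ij}$.

The gradient of $f_k$ at $\xi$ lies in $\mathfrak h$, which is orthogonal to $\nu$. Differentiating (7) along $\nu$ gives
$$v_i(\xi)=-\sum_a d\tilde g_a(\nu)\,\partial_aF(\xi).$$
Thus $v_i\wedge\partial_1F\wedge\dots\wedge\partial_\ell F=0$. Expand $v_i$ in an $S$-basis of $I(L)$ and apply (5) to each coefficient. This proves the Claim.

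We now follow the pattern of §3: we choose primitives on $M\times[0,1]$ and show that the class does not depend on the choice. Let
$$C=I(K)\otimes\Lambda(x)\otimes\Lambda(u_1,\dots,u_n),\qquad dx_k=f_k,\quad du_i=y_i .$$
Since the $y_i$ form a regular sequence, the restriction map $C\to I(L)\otimes\Lambda(x)$ with $u_i\mapsto0$ is a quasi-isomorphism. By (7), the substitution
$$g_a\mapsto\tilde g_a,\qquad x_k\mapsto x_k-\sum_iv_{ik}u_i$$
lifts $z$ to a cocycle $\tilde z\in C$. The cocycle $\partial\tilde z/\partial u_i$ maps to $-\iota(v_i)z$. By the Claim, it is exact in $C$.

Choose a $K$-connection $b$ over $M\times[0,1]$ equal to $\omega_{\mathfrak l}$ at each end. The closed forms $y_i(b)$ vanish at both ends. Choose primitives $\alpha_i$ vanishing on $M\times\{0\}$. Their restrictions $\bar\alpha_i$ to $M\times\{1\}$ are closed. By (2), the assignments
$$a\mapsto a(b),\qquad x_k\mapsto Tf_k(b,\hat\omega),\qquad u_i\mapsto\alpha_i$$
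define a map of differential algebras $C\to\Omega^*(M\times[0,1])$.

For $s\in[0,1]$, let $\Phi_s:C\to\Omega^*(M)$ be given by $\phi_{\mathcal F_1}$ on $I(K)\otimes\Lambda(x)$ and by $u_i\mapsto s\bar\alpha_i$. The image of $\tilde z$ on $M\times[0,1]$ is a closed form. It restricts to $\phi_{\mathcal F_0}(z)$ at one end and to $\Phi_1(\tilde z)$ at the other. Moreover,
$$\frac{d}{ds}[\Phi_s(\tilde z)]=\sum_i[\bar\alpha_i]\smile\Big[\Phi_s\Big(\frac{\partial\tilde z}{\partial u_i}\Big)\Big]=0 .$$
Therefore
$$[\phi_{\mathcal F_0}(z)]=[\Phi_1(\tilde z)]=[\Phi_0(\tilde z)]=[\phi_{\mathcal F_1}(z)].\qquad∎$$
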